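\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dW}{\mathsf{d}_{\mathcal{W}}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\eps}{\varepsilon}

\title{Sharp Gaussian random field approximation rates\\ for wide random neural networks via martingale embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

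\begin{document}
\maketitle

\begin{abstract}
We determine, up to logarithmic factors, the worst-case rate at which a random fully connected neural network approaches its Gaussian limit, in Wasserstein distance with respect to the $\sup$-norm. Suppose that the inputs range over an $n$-dimensional set, the activation is Lipschitz, the weights have $q>2$ moments, and the smallest hidden width is $m$. Then the distance is at most $C(\log m)^{9/2}m^{-\min\{1/n,\,1/2-1/q\}}$, at every fixed depth and with no relation assumed among the widths. Lower bounds show that both terms in the exponent are necessary. In particular, the central limit rate $m^{-1/2}$ fails for $n\ge3$. For ReLU networks on the $n$-sphere, $n\ge3$, with Gaussian weights and equal widths, the distance is $m^{-3/(2n)+o(1)}$. The upper bounds rest on a coupling for weighted sums of i.i.d.\ random fields, in which the Gaussian is independent of the fields being summed.
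\end{abstract}

\tableofcontents

\section{Introduction}

A neural network with random weights is a random field indexed by its inputs, and this field becomes Gaussian as the hidden layers grow. This was observed by \citet{Neal} for one hidden layer. \citet{Hanin} proved weak convergence in the space of continuous functions, for any depth and general weights, with the widths tending to infinity in an arbitrary way. To transfer information about extrema and other global statistics from the limit to a finite network, one needs an error bound in the $\sup$-norm.

\citet[Theorem~1.2]{BGRS} obtained such a bound for Lipschitz activations and general weights, by Stein's method and Gaussian smoothing. For inputs on the $n$-sphere, their bound requires more than $2n$ moments, its exponent is at most $1/(8n+6)$, and it is small only if each layer is polynomially wider than the next. In their Remark~1.3 they ask for the optimal dependence on the widths and on the moments of the weights, and express the hope of a central limit rate up to logarithms.

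We answer this question in terms of the smallest width $m$. With $q>2$ moments, the optimal exponent is
\begin{equation}\label{eq:rho}
\rho=\min\Big\{\frac1n,\ \frac12-\frac1q\Big\}.
\end{equation}
It does not depend on the depth, and the widths may be equal. Our method is a direct coupling, with no smoothing of test functions. Section~\ref{sec:master} states the general coupling result, and Section~\ref{sec:nn} gives the upper and lower bounds for networks.

\subsection{Bounds for random field approximations}\label{sec:master}

For a compact metric space $\cM$, we equip $\mathrm{C}(\cM;\R^d)$ with the norm $\|f\|_\infty=\sup_x|f(x)|$, where $|\cdot|$ is the Euclidean norm. For random elements $F,G$ of this space, put
\[
\dW(F,G)=\sup_\zeta|\E\zeta(F)-\E\zeta(G)|,\qquad
W_2(F,G)=\inf\big(\E\|F-G\|_\infty^2\big)^{1/2},
\]
where the supremum is over $1$-Lipschitz functions and the infimum is over couplings. Then $\dW\le W_2$. We write $\|\cdot\|_q$ for the $L^q$ norm of a random variable.

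We state the general result on a finite index set, whose cardinality enters only logarithmically. The hypothesis says that the field is well approximated using few random variables.

\begin{assumption}\label{ass}
Let $X$ be a set of $N$ points and let $h=(h(x))_{x\in X}$ be a random vector on $(\Omega,\P)$. Let $\Gamma$ be a group of measure-preserving maps of $\Omega$, and call an event or a random variable \emph{invariant} if every element of $\Gamma$ leaves it almost surely unchanged. Assume that there are an invariant $\Lambda\ge\max_x|h(x)|$, subspaces $V_0\subset V_1\subset\cdots$ of $L^2(\P)$ preserved by $\Gamma$ with $\dim V_k\le A2^k$, and elements $f_k(x)\in V_k$, such that
\begin{equation}\label{eq:approx}
\E\big[(h(x)-f_k(x))^2\one_E\big]\le 2^{-\theta k}\,\E[\Lambda^2\one_E]
\end{equation}
for all $x\in X$, $k\ge0$ and invariant events $E$.
\end{assumption}

Except for ReLU networks, we take $\Gamma$ trivial, and \eqref{eq:approx} then reads $|h(x)-f_k(x)|\le2^{-\theta k/2}\Lambda$. A Lipschitz field on an $n$-dimensional set satisfies this with $\theta=2/n$, by taking for $f_k(x)$ the value at the nearest point of a net.

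\begin{theorem}[Master Theorem]\label{thm:master}
Let $q>2$ and $0<\theta\le1-2/q$, and let $h$ satisfy Assumption~\ref{ass} with $\|\Lambda\|_q<\infty$. Let $h_1,\dots,h_m,\xi_1,\dots,\xi_m$ be independent, where the $h_j$ are copies of $h$, and the $\xi_j$ are centered with unit variance and $\|\xi_j\|_q\le B$. These variables can be constructed together with a centered Gaussian vector $G$, which has covariance $\Sigma(x,y)=\E[h(x)h(y)]$ and is independent of $(h_1,\dots,h_m)$, so that
\[
\E\max_{x\in X}\Big|\frac1{\sqrt m}\sum_{j=1}^m\xi_jh_j(x)-G(x)\Big|^2\le C\,q^2B^2\|\Lambda\|_q^2\,\log^7(2mN)\,m^{-\theta}.
\]
The constant $C$ depends only on $A$.
\end{theorem}

No assumption is made on the spectrum of $\Sigma$. The independence of $G$ from the $h_j$ is what removes the restriction on the widths. All neurons of a layer share the same $h_j$, so they can be coupled separately, and the resulting Gaussian fields are automatically independent.

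The proof embeds each $\xi_j$ in a Brownian motion. At a given time, the covariance of the increment of the sum is the empirical covariance of those $h_j$ whose motions are still running. We compare it with a multiple of $\Sigma$ at the level of square roots, uniformly in $x$. This comparison is the main step, and it treats each scale $V_k$ separately.

\subsection{Application to wide random neural networks}\label{sec:nn}

Let $\cM$ be a compact subset of the closed unit ball of $\R^{n_0}$ which has an $\eps$-net of at most $A\eps^{-n}$ points for every $\eps\in(0,1]$, where $A\ge 1$ and $n>0$. The main example is the sphere $\cS^n\subset\R^{n+1}$. Given $L\ge2$, widths $n_1,\dots,n_L$ and an activation $\sigma$ acting coordinatewise, define $F^{(\ell)}:\cM\to\R^{n_\ell}$ by
\[
F^{(1)}(x)=W^{(0)}x+b^{(0)},\qquad F^{(\ell+1)}(x)=W^{(\ell)}\sigma\big(F^{(\ell)}(x)\big)+b^{(\ell)}.
\]
The weight matrices and bias vectors are independent. The matrix $W^{(0)}$ has i.i.d.\ rows, and $W^{(\ell)}$ has independent entries for $\ell\ge1$. The entries of $b^{(\ell)}$ are i.i.d.\ $\mathcal N(0,c_b^{(\ell)})$, with $c_b^{(\ell)}\ge0$. All weights are centered, and for constants $c_w^{(\ell)}>0$, $q>2$ and $B$,
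\begin{equation}\label{eq:mom}
\E\big[(W^{(\ell)}_{ij})^2\big]=\frac{c_w^{(\ell)}}{n_\ell},\qquad \|W^{(\ell)}_{ij}\|_q\le B\Big(\frac{c_w^{(\ell)}}{n_\ell}\Big)^{1/2}.
\end{equation}
We call a weight matrix Gaussian if its entries are i.i.d.\ normal. Put $G^{(1)}=F^{(1)}$, and let $G^{(\ell+1)}$ have $n_{\ell+1}$ i.i.d.\ centered Gaussian coordinates with covariance
\begin{equation}\label{eq:cov}
c_w^{(\ell)}\,\E\big[\sigma(G_1^{(\ell)}(x))\,\sigma(G_1^{(\ell)}(y))\big]+c_b^{(\ell)}.
\end{equation}
In all statements about networks, $m=\min\{n_1,\dots,n_{L-1}\}\ge2$.

\begin{theorem}\label{thm:main}
Let $\sigma$ be Lipschitz, assume \eqref{eq:mom}, and define $\rho$ by \eqref{eq:rho}. Then
\begin{equation}\label{eq:main}
\dW(F^{(L)},G^{(L)})\le W_2(F^{(L)},G^{(L)})\le C\sqrt{n_L}\,(\log m)^{9/2}\,m^{-\rho}.
\end{equation}
The constant $C$ depends only on $L,A,n,q,B$, the constants $c_w^{(\ell)},c_b^{(\ell)}$, and upper bounds for $\Lip_\sigma$ and $|\sigma(0)|$.
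\end{theorem}

The exponent improves when $\sigma$ is more regular.

\begin{theorem}\label{thm:improved}
In the setting of Theorem~\ref{thm:main}, the bound \eqref{eq:main} holds with the following values of $\rho$, and with a constant that does not depend on $n_1,\dots,n_L$.
\begin{enumerate}
\item[(a)] If $\sigma$ has bounded derivatives of every order $k\ge1$ and the entries of $W^{(0)}$ have all moments, then we may take $\rho=1/2-1/q$.
\item[(b)] If $\cM=\cS^n$, $W^{(0)}$ is Gaussian and $\sigma(t)=\max\{t,0\}$, then we may take $\rho=\min\{s/n,\,1/2-1/q\}$ for any $0<s<3/2$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:subexp}
Suppose the weights are sub-exponential, meaning that \eqref{eq:mom} holds for every $q$ with $B\le B_0q$. The constants above then grow polynomially in $q$; see the end of Section~\ref{sec:proofs}. Taking $q=\max\{3,\log m\}$ gives, up to a power of $\log m$, the rate $m^{-\min\{1/n,1/2\}}$ for Lipschitz activations and the rate $m^{-1/2}$ in Theorem~\ref{thm:improved}(a).
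\end{remark}

The next result gives the matching lower bounds.

\begin{theorem}\label{thm:lower}
Let $\cM=\cS^n$ with $n\ge1$. Fix $L\ge2$ and the constants $c_w^{(\ell)},c_b^{(\ell)}$, and let $W^{(1)},\dots,W^{(L-1)}$ be Gaussian. The following hold for all large $m$, with $c>0$ independent of the widths.
\begin{enumerate}
\item[(i)] Let $W^{(0)}$ be Gaussian. For every choice of widths there is a $\sigma$ with $\Lip_\sigma\le2$ and $|\sigma(0)|\le1$ such that $\dW(F^{(L)},G^{(L)})\ge c\,(m\log m)^{-1/n}$.
\item[(ii)] Let $q>2$ and $n_1=m$. There are a $\sigma$ with $\Lip_\sigma\le2$ and $\sigma(0)=0$, and a $W^{(0)}$ with i.i.d.\ entries, such that \eqref{eq:mom} holds with $B$ independent of the widths and $\dW(F^{(L)},G^{(L)})\ge c\,m^{1/q-1/2}$.
\item[(iii)] Let $W^{(0)}$ be Gaussian, $n_1=m$ and $\eps>0$. Then $\dW(F^{(L)},G^{(L)})\ge c\,m^{-s_*/n-\eps}$, where $s_*=3/2$ for $\sigma(t)=\max\{t,0\}$, and $s_*=1$ for the fixed Lipschitz activation $\sigma(t)=t+\sum_{k\ge1}k^{-2}2^{-k}\cos(2^kt)$.
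\end{enumerate}
\end{theorem}

\begin{remark}
By (i) and (ii), for equal widths and fixed $n_L$, the worst case in Theorem~\ref{thm:main} lies between $c(\log m)^{-1/n}m^{-\rho}$ and $C(\log m)^{9/2}m^{-\rho}$. This holds for every $n\ge1$, $q>2$ and $L\ge2$, provided the bound $B$ is large enough. If $n\ge3$ and $q\ge2n/(n-2)$, then $\rho=1/n$, and (i) shows sharpness for every choice of widths. Thus four moments give the best possible exponent when $n\ge4$. By (iii) and Theorem~\ref{thm:improved}(b), ReLU networks with Gaussian weights, equal widths and fixed $n_L$ satisfy
\[
\dW(F^{(L)},G^{(L)})=m^{-3/(2n)+o(1)},\qquad n\ge3.
\]
\end{remark}

\subsubsection{Comparison to related works}

The closest results are Theorems~1.2 and~1.4 of \citet{BGRS}. Neither gives convergence for equal widths when $L\ge3$, although the second assumes three bounded derivatives. Theorem~\ref{thm:main} has a larger exponent than both, under weaker moment assumptions, in a stronger metric and on more general index sets.

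For Gaussian weights and infinitely smooth activations with derivatives of polynomial growth, \citet{FHMNP} prove the rate $m^{-1/8}$ at any depth in $C^k$ norms. In the $\sup$-norm, and for activations with bounded derivatives, Theorem~\ref{thm:improved}(a) and Remark~\ref{rem:subexp} improve this to $m^{-1/2}$ up to logarithms, and allow non-Gaussian weights. Functional bounds for one hidden layer are due to \citet{EMS}, \citet{Klukowski} and \citet{CMSV}. Recently, \citet{WAG} proved the rate $m^{-1/2}$ in the $\sup$-norm for one hidden layer, Gaussian weights and polynomial activations, which are outside our class. We know of no earlier lower bound for these networks whose exponent depends on the input dimension.

At finitely many inputs, \citet{BT} treat Gaussian weights, and \citet{BR}, \citet{Celli} and \citet{GKR} treat general weights with all widths growing together. Those bounds depend on the set of inputs and do not give rates in the $\sup$-norm.

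Several ingredients of our proofs have precedents. Coupling layer by layer and propagating the error through the Lipschitz activation is the scheme of \citet{BT}. The use of martingale embeddings to reduce a central limit theorem to a comparison of square roots of covariances is due to \citet{EMZ}; see \citet{Ruan} for recent Hilbert space bounds obtained by related methods. The metric in Section~\ref{sec:cov} is a $\sup$-norm version of the Bures--Wasserstein distance, and the removal of samples with large leverage is related to the outlier removal of \citet{DV}. The counting in Lemma~\ref{lem:dict} is in the spirit of lower bounds for approximation by ridge functions \citep{Maiorov}. The exponent $1/2-1/q$ is familiar from \citet{KMT}. A rate $m^{-1/d}$ appears in \citet{CY}, where $d$ is the dimension of the data. In our setting the data are random fields, and $n$ is the dimension of the index set.

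\subsubsection{Future directions}

We do not determine the optimal power of $\log m$. The lower bounds (ii) and (iii) assume that the first hidden layer is a narrowest one, and better rates may hold otherwise. For ReLU, two questions remain. We do not know whether the exponent $3/(2n)$ is attained for general first-layer weights. Also, for Gaussian weights and $n\le2$, our results only place the exponent between $1/2$ and $3/(2n)$.

\medskip
Section~\ref{sec:cov} compares empirical and true covariances, and Section~\ref{sec:wass} deduces Theorem~\ref{thm:master}. Section~\ref{sec:chain} bounds the modulus of continuity of a network. Theorems~\ref{thm:main} and~\ref{thm:improved} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. The constants $c,C>0$ may change from line to line. In Sections~\ref{sec:cov} and~\ref{sec:wass} they depend only on $A$, and afterwards they do not depend on $n_1,\dots,n_L$.

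\section{Comparing empirical and true covariances}\label{sec:cov}

\subsection{Maximal inequalities}

We use three standard inequalities, in which $x$ ranges over a set of $N$ points.

\begin{lemma}\label{lem:max}
Let the families $U_j=(U_{j,x})_x$, $j=1,\dots,m$, be independent.
\begin{enumerate}
\item[(a)] If the $U_{j,x}$ are centered with values in a Hilbert space with norm $|\cdot|$, and $p\ge2$, then
\[
\Big\|\max_x\Big|\sum_jU_{j,x}\Big|\Big\|_p\le C\sqrt{p+\log N}\,\Big\|\max_x\Big(\sum_j|U_{j,x}|^2\Big)^{1/2}\Big\|_p.
\]
\item[(b)] If the $U_{j,x}$ are nonnegative, then
\[
\E\max_x\sum_jU_{j,x}\le2\max_x\sum_j\E U_{j,x}+C\log(2N)\,\E\max_{j,x}U_{j,x}.
\]
\item[(c)] Let $M\in\R^N$ be the integral over $[0,\infty)$ of a predictable matrix against a standard Brownian motion. If every row of the matrix at time $u$ has norm at most $e_u$, then
\[
\E\max_xM_x^2\le C\log(2N)\int_0^\infty\E e_u^2\,du.
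\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), symmetrize with random signs and condition on the $U_j$. Bound the maximum by the $\ell_r$ norm with $r=p+\log N$, and apply the Kahane--Khintchine inequality, whose constant is at most $\sqrt r$.

For (b), let $I$ be the left side. The same symmetrization and Cauchy--Schwarz give
\[
I\le\max_x\sum_j\E U_{j,x}+C\Big(I\log(2N)\,\E\max_{j,x}U_{j,x}\Big)^{1/2},
\]
and the claim follows.

For (c), apply It\^o's formula to $z\mapsto(\delta+\sum_x|z_x|^p)^{2/p}$ with $p=2+2\log N$. By H\"older's inequality, the drift is at most $(p-1)N^{2/p}e_u^2$. Localize, use Fatou's lemma, and let $\delta\downarrow0$.
\end{proof}

\subsection{A metric on covariance matrices}

For positive semidefinite matrices $\Sigma_1,\Sigma_2$ indexed by $X$, define
\[
\beta(\Sigma_1,\Sigma_2)=\min\max_{x\in X}\|U_x-U'_x\|_2,
\]
where the minimum is over centered, jointly Gaussian pairs $(U,U')$ with covariances $\Sigma_1$ and $\Sigma_2$. Equivalently, $U$ and $U'$ range over families in a common Hilbert space with these Gram matrices. The minimum is attained because the admissible cross-covariances form a compact set. Gluing two Gaussian couplings conditionally independently gives a Gaussian coupling, so $\beta$ satisfies the triangle inequality. Adding an independent Gaussian vector shows that
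\begin{equation}\label{eq:add}
\beta(\Sigma_1,\Sigma_1+\Sigma_2)\le\max_x\Sigma_2(x,x)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:square}
Let $\Sigma_1$ be the Gram matrix of vectors $(v_x)$ in a Hilbert space. Suppose that $\Sigma_2,D_1,D_2$ are positive semidefinite and that, for some vectors $(z_x)$,
\[
\Sigma_2(x,y)-\Sigma_1(x,y)=\langle z_x,v_y\rangle+\langle v_x,z_y\rangle+D_1(x,y)-D_2(x,y).
\]
Then $\beta(\Sigma_1,\Sigma_2)\le2\max_x|z_x|+\max_xD_1(x,x)^{1/2}+\max_xD_2(x,x)^{1/2}$.
\end{lemma}

\begin{proof}
The hypothesis says that $\Sigma_2+\mathrm{Gram}(z)+D_2=\mathrm{Gram}(v+z)+D_1$. Apply \eqref{eq:add} to each side, and use $\beta(\mathrm{Gram}(v+z),\Sigma_1)\le\max_x|z_x|$.
\end{proof}

\subsection{Decomposing a single sample}

Let $h$, $q$ and $\theta$ be as in Theorem~\ref{thm:master}. Put $\cH=L^2(\P)$, and write $\varphi_x$ for $h(x)$ regarded as a fixed element of $\cH$. Thus $\Sigma$ is the Gram matrix of $(\varphi_x)$.

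\begin{lemma}\label{lem:decomp}
Fix $m\ge1$, and put $t=\log_2(2m)$ and $a=\|\Lambda\|_q\,m^{(1-\theta)/2}$. There are $\cH$-valued random variables $Y_x$, real random variables $\eta_x$ and an event $E_*$ such that, almost surely,
\begin{equation}\label{eq:ident}
h(x)h(y)=\langle Y_x,\varphi_y\rangle_\cH+\langle\varphi_x,Y_y\rangle_\cH+\eta_x\eta_y,\qquad x,y\in X.
\end{equation}
Moreover, $\E[\Lambda^2\one_{E_*}]\le a^2/m$, and for every $x$,
\[
\E\|Y_x\|_\cH^2\le Ct^3a^2,\quad \|Y_x\|_\cH^2\le Ct^3ma^2,\quad \E\eta_x^2\le Cta^2/m,\quad |\eta_x|\le Cta+\Lambda\one_{E_*}.
\]
\end{lemma}

\begin{proof}
Let $E$ be an invariant event of probability $p\ge1/m$. We first define $Y_x$ and $\eta_x$ on an invariant event $E'\subset E$ of probability at least $p/2$. Put $K=\lfloor\log_2(mp)\rfloor$ and $\lambda^2=\E[\Lambda^2\mid E]$, and note that $1\le K+1\le t$. H\"older's inequality gives $\lambda^2\le\|\Lambda\|_q^2p^{-2/q}$. Since $1-\theta\ge2/q$,
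\begin{equation}\label{eq:lam}
\lambda^2\le2^{(1-\theta)K}\lambda^2\le(mp)^{1-\theta}\lambda^2\le a^2.
\end{equation}

For $0\le k\le K$, let $\Pi_k$ be the orthogonal projection of $\cH$ onto $\one_EV_k$. Given an orthonormal basis $(\psi_i)$ of this subspace, put
\[
\kappa_k(\omega)=\sum_i\psi_i(\omega)\psi_i\in\cH,\qquad \ell_k(\omega)=\|\kappa_k(\omega)\|_\cH^2=\sum_i\psi_i(\omega)^2.
\]
Then $\langle\kappa_k(\omega),f\rangle_\cH=(\Pi_kf)(\omega)$ and $\E\ell_k\le A2^k$. The leverage $\ell_k$ does not depend on the basis, and each element of $\Gamma$ maps one orthonormal basis of $\one_EV_k$ to another. Hence $\ell_k$ is invariant. Set $\Pi_{-1}=0$ and $\kappa_{-1}=0$. Since the subspaces are nested, the increments $\kappa_k(\omega)-\kappa_{k-1}(\omega)$ are orthogonal in $\cH$.

Define the invariant event
\[
E'=E\cap\Big\{\sum_{k=0}^K2^{-k}\ell_k\le\frac{4At}{p}\Big\}\cap\{\Lambda\le2\lambda\}.
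\]
By Markov's inequality, $\P(E')\ge p/2$. Let $r_{k,x}=\one_E\varphi_x-\Pi_k\varphi_x$ and $u_{k,x}=r_{k-1,x}-r_{k,x}\in\one_EV_k$. By \eqref{eq:approx}, by $|h(x)|\le\Lambda$ when $k=-1$, and by orthogonality,
\begin{equation}\label{eq:res}
\|r_{k,x}\|_\cH^2\le2^{-\theta k}p\lambda^2\quad(-1\le k\le K),\qquad \|u_{k,x}\|_\cH\le\|r_{k-1,x}\|_\cH.
\end{equation}
For $\omega\in E'$, set
\[
Y_x(\omega)=\frac12\sum_{k=0}^K\big(r_{k-1,x}(\omega)+r_{k,x}(\omega)\big)\big(\kappa_k(\omega)-\kappa_{k-1}(\omega)\big),\qquad \eta_x(\omega)=r_{K,x}(\omega).
\]
We have $\langle\kappa_k(\omega)-\kappa_{k-1}(\omega),\varphi_y\rangle_\cH=u_{k,y}(\omega)$. Therefore, on $E'$,
\[
\langle Y_x,\varphi_y\rangle_\cH+\langle\varphi_x,Y_y\rangle_\cH=\sum_{k=0}^K\big(r_{k-1,x}r_{k-1,y}-r_{k,x}r_{k,y}\big)=h(x)h(y)-\eta_x\eta_y,
\]
which is \eqref{eq:ident}.

For the pointwise bounds, note that $|u_{k,x}(\omega)|\le\ell_k(\omega)^{1/2}\|u_{k,x}\|_\cH$. By Cauchy--Schwarz, \eqref{eq:res} and \eqref{eq:lam}, on $E'$ we have
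\[
\sum_{k=0}^K|u_{k,x}|\le\Big(\frac{4At}p\Big)^{1/2}\Big(\sum_{k=0}^K2^k\|u_{k,x}\|_\cH^2\Big)^{1/2}\le Cta.
\]
Also $|r_{-1,x}|\le\Lambda\le2a$ on $E'$. Hence $|r_{k,x}|\le Cta$ on $E'$ for all $k$, including $k=K$. Orthogonality of the increments now gives, on $E'$,
\[
\|Y_x\|_\cH^2\le\ell_K\max_kr_{k,x}^2\le\frac{4At2^K}p\,Ct^2a^2\le Ct^3ma^2.
\]
For the second moments, use $\|\kappa_k-\kappa_{k-1}\|_\cH^2\le\ell_k\le4At2^k/p$ on $E'$, together with \eqref{eq:res} and \eqref{eq:lam}:
\begin{gather*}
\E\big[\|Y_x\|_\cH^2\one_{E'}\big]\le C\sum_{k=0}^K\frac{t2^k}p\,2^{-\theta k}p\lambda^2\le Ct^2a^2,\\
\E[\eta_x^2\one_{E'}]\le2^{-\theta K}p\lambda^2\le\frac{2(mp)^{1-\theta}\lambda^2}m\le\frac{2a^2}m.
\end{gather*}

Apply this construction to $E=\Omega$, then to $E\setminus E'$, and so on. After at most $t$ rounds, the remaining event $E_*$ has probability less than $1/m$. On $E_*$ put $Y_x=0$ and $\eta_x=h(x)$. H\"older's inequality gives $\E[\Lambda^2\one_{E_*}]\le\|\Lambda\|_q^2m^{2/q-1}\le a^2/m$. Summing the second moments over the rounds completes the proof.
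\end{proof}

\begin{proposition}\label{prop:cov}
For every $m\ge1$,
\[
\E\,\beta\Big(\sum_{j=1}^mh_jh_j^\top,\ m\Sigma\Big)^2\le C\|\Lambda\|_q^2\log^5(2mN)\,m^{1-\theta}.
\]
\end{proposition}

\begin{proof}
Realize $h_j=h(\omega_j)$ with $\omega_j$ independent of law $\P$, and put $Z_x=\sum_j(Y_x(\omega_j)-\E Y_x)$. Sum \eqref{eq:ident} over $j$ and subtract the expectation. This gives the hypothesis of Lemma~\ref{lem:square}, with
\[
v_x=\sqrt m\,\varphi_x,\quad z_x=Z_x/\sqrt m,\quad D_1(x,y)=\sum_j\eta_x(\omega_j)\eta_y(\omega_j),\quad D_2=\E D_1.
\]
Write $T=\log(2mN)$, so that $t\le CT$. Lemma~\ref{lem:max}(a), followed by Lemma~\ref{lem:max}(b), yields
\[
\E\max_x\|Z_x\|_\cH^2\le CT\big(mt^3a^2+Tt^3ma^2\big)\le CT^5ma^2.
\]
Next, $\max_xD_2(x,x)\le Cta^2$ and $\E\max_{j,x}\eta_x(\omega_j)^2\le Ct^2a^2+2m\E[\Lambda^2\one_{E_*}]\le Ct^2a^2$. So Lemma~\ref{lem:max}(b) gives $\E\max_xD_1(x,x)\le CT^3a^2$. The result follows from Lemma~\ref{lem:square}.
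\end{proof}

\section{Proof of the Wasserstein bound}\label{sec:wass}

\begin{proof}[Proof of Theorem~\ref{thm:master}]
By Skorokhod's embedding theorem \citep[see][]{Obloj}, we may write $\xi_j=\mathsf B_j(\tau_j)$. Here $\mathsf B=(\mathsf B_1,\dots,\mathsf B_m)$ is a standard Brownian motion independent of the $h_j$, and $\tau_j$ is a stopping time of $\mathsf B_j$ for which the stopped motion is uniformly integrable. Then $\E\tau_j=1$. Burkholder's inequality $\|\tau_j^{1/2}\|_q\le(q-1)\|\xi_j\|_q$ gives $\E\tau_j^{q/2}\le u_0^{q/2}$, where $u_0=q^2B^2$. Put
\[
J_u=\{j:\tau_j\ge u\},\qquad\nu_u=\E|J_u|,
\]
so that $\int_0^\infty\nu_u\,du=m$. For $J\subset\{1,\dots,m\}$, let $H_J$ be the $N\times m$ matrix whose $j$th column is $h_j\one\{j\in J\}$. Then
\[
\sum_j\xi_jh_j=\int_0^\infty H_{J_u}\,d\mathsf B(u).
\]

Let $\beta_J=\beta(H_JH_J^\top,|J|\Sigma)$. We claim that there are matrices $P_J$ and $R_J$, of sizes $N\times m$ and $N\times N$, such that $P_JP_J^\top+R_JR_J^\top=\Sigma$ and every row of
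\[
\big(H_J-|J|^{1/2}P_J,\ -|J|^{1/2}R_J\big)
\]
has norm at most $\beta_J$. This is trivial for empty $J$. Otherwise, take an optimal pair $(U,U')$ for $\beta_J$. By gluing, we may assume that $U=H_Jg$, where $g$ is standard Gaussian and $(g,U')$ is jointly Gaussian. Regressing on $g$ gives $|J|^{-1/2}U'=P_Jg+R_Jg'$, with $g'$ an independent standard Gaussian vector, and the claim follows. The matrices can be chosen measurably in $(h_j)$, as minimizers of a continuous function over a fixed compact set.

Let $\mathsf B'$ be an independent Brownian motion in $\R^N$, and define
\[
G=\frac1{\sqrt m}\int_0^\infty\sqrt{\nu_u}\,\big(P_{J_u}\,d\mathsf B(u)+R_{J_u}\,d\mathsf B'(u)\big).
\]
Conditionally on $(h_j)$, this is the terminal value of a continuous martingale with deterministic quadratic variation, whose total is $m^{-1}\int_0^\infty\nu_u\,du\cdot\Sigma=\Sigma$. Hence the conditional law of $G$ is $\mathcal N(0,\Sigma)$, and $G$ is independent of $(h_j)$.

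The difference $\sum_j\xi_jh_j-\sqrt m\,G$ is a stochastic integral whose rows have norm at most
\[
e_u=\beta_{J_u}+\big||J_u|^{1/2}-\nu_u^{1/2}\big|\,\|\Lambda\|_q.
\]
Since $|J_u|$ is a sum of independent indicators,
\[
\E\big(|J_u|^{1/2}-\nu_u^{1/2}\big)^2\le2\min\{1,\nu_u\},\qquad\E|J_u|^{1-\theta}\le\min\{\nu_u,\nu_u^{1-\theta}\}.
\]
The set $J_u$ is independent of $(h_j)$, so Proposition~\ref{prop:cov} applies conditionally on it and gives
\[
\E e_u^2\le C\|\Lambda\|_q^2\log^5(2mN)\min\{\nu_u,\nu_u^{1-\theta}\}.
\]

It remains to integrate. Put $u_1=u_0m^{2/q}$. Markov's inequality and $q(1-\theta)/2\ge1$ give $\nu_u^{1-\theta}\le m^{1-\theta}\min\{1,u_0/u\}$. Thus
\[
\int_0^{u_1}\nu_u^{1-\theta}\,du\le u_0m^{1-\theta}(1+\log m),\qquad
\int_{u_1}^\infty\nu_u\,du\le mu_0^{q/2}u_1^{1-q/2}=u_0m^{2/q}\le u_0m^{1-\theta}.
\]
Apply Lemma~\ref{lem:max}(c) and divide by $m$.
\end{proof}

\section{Chaining arguments for the modulus of continuity}\label{sec:chain}

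Let $\omega_f(\delta)=\sup\{|f(x)-f(y)|:x,y\in\cM,\ |x-y|\le\delta\}$. Kolmogorov's criterion is not available when $q\le n$. Instead, we propagate maxima of increments through the layers.

\begin{lemma}\label{lem:mod}
In the setting of Theorem~\ref{thm:main}, let $Z$ be a coordinate of $F^{(\ell)}$ or of $G^{(\ell)}$, where $1\le\ell\le L$. Then $\big\|\|Z\|_\infty\big\|_q\le C$, and $\|\omega_Z(\delta)\|_q\le C\delta^{1/2}$ for $0<\delta\le1$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be a finite set of pairs of points at distance at most $r$, and put
\[
d_\ell=\max_i\Big\|\max_{(x,y)\in\mathcal P}\big|F_i^{(\ell)}(x)-F_i^{(\ell)}(y)\big|\Big\|_q.
\]
By \eqref{eq:mom}, the Euclidean norm of a row of $W^{(0)}$ is bounded in $L^q$, so $d_1\le Cr$. Apply Lemma~\ref{lem:max}(a) conditionally on $F^{(\ell)}$, and then Minkowski's inequality in $L^{q/2}$. This gives
\[
d_{\ell+1}\le C\sqrt{\log(2|\mathcal P|)}\,\max_i\Big(\sum_j\|W_{ij}^{(\ell)}\|_q^2\,d_\ell^2\Big)^{1/2}\le C\sqrt{\log(2|\mathcal P|)}\,d_\ell.
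\]
Hence $d_\ell\le Cr\log^{L/2}(2|\mathcal P|)$. The same recursion at a single point gives $\|F_i^{(\ell)}(x)\|_q\le C$. By \eqref{eq:cov} and induction,
\begin{equation}\label{eq:ginc}
\E\,G_1^{(\ell)}(x)^2\le C,\qquad\E\big(G_1^{(\ell)}(x)-G_1^{(\ell)}(y)\big)^2\le C|x-y|^2.
\end{equation}
For $\ell\ge2$ the field $G^{(\ell)}$ is Gaussian, so it has a continuous version and obeys the same two bounds as $F^{(\ell)}$.

Now take $2^{-j}$-nets $\cM_j$ of at most $A2^{jn}$ points. Let $\mathcal P_j$ consist of the pairs from $\cM_j\cup\cM_{j+1}$ at distance at most $3\cdot2^{-j}$, so that $\log(2|\mathcal P_j|)\le C(j+1)$. If $2^{-k-1}<\delta\le2^{-k}$, chaining through the nearest points of these nets gives
\[
\|\omega_Z(\delta)\|_q\le C\sum_{j\ge k}(j+1)^{L/2}2^{-j}\le C\delta^{1/2}.
\]
Finally, $\|Z\|_\infty\le\max_{x\in\cM_0}|Z(x)|+\omega_Z(1)$.
\end{proof}

\section{Proofs for wide random neural network approximations}\label{sec:proofs}

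Fix a $(1/m)$-net $X\subset\cM$ with $N\le Am^n$ points, so that $\log(2N)\le C\log m$.

\begin{proposition}\label{prop:layers}
In the setting of Theorem~\ref{thm:main}, let $0<\theta\le1-2/q$. Suppose that for each $1\le\ell\le L-1$, the restriction of $h=\sigma(G_1^{(\ell)})$ to $X$ satisfies Assumption~\ref{ass} with exponent $\theta$, with $\dim V_k\le C2^k$ and with $\|\Lambda\|_q^2\le C\log m$. Then \eqref{eq:main} holds with $\rho=\theta/2$.
\end{proposition}

\begin{proof}
We construct both families of fields on $X$, starting from $G^{(1)}=F^{(1)}$. Let $\cF_\ell$ be the $\sigma$-field generated by the construction up to layer $\ell$. The vectors $h_j=\sigma(G_j^{(\ell)})$, $j\le n_\ell$, are i.i.d. For each $i\le n_{\ell+1}$, Theorem~\ref{thm:master}, after scaling, provides a joint law for $(h_j)$, the row $W^{(\ell)}_{i\cdot}$ and a Gaussian vector $\widetilde G_i$.

Given $\cF_\ell$, draw the pairs $(W^{(\ell)}_{i\cdot},\widetilde G_i)$ independently over $i$, from their conditional laws given $(h_j)$. Draw $b^{(\ell)}$ independently, put $G_i^{(\ell+1)}=\widetilde G_i+b_i^{(\ell)}$, and define $F^{(\ell+1)}$ by the network recursion. Neither marginal of these conditional laws depends on $(h_j)$. So each of $W^{(\ell)}$ and $G^{(\ell+1)}$ has the correct law and is independent of $\cF_\ell$.

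Let $\Delta^{(\ell)}=F^{(\ell)}-G^{(\ell)}$. Then
\begin{equation}\label{eq:rec}
\Delta_i^{(\ell+1)}=\sum_jW_{ij}^{(\ell)}\big(\sigma(F_j^{(\ell)})-\sigma(G_j^{(\ell)})\big)+\mathcal E_i^{(\ell)},
\end{equation}
where $\mathcal E_i^{(\ell)}=\sum_jW_{ij}^{(\ell)}h_j-\widetilde G_i$. Put $\eps_m=(\log m)^8m^{-\theta}$. Theorem~\ref{thm:master} and $n_\ell\ge m$ give
\begin{equation}\label{eq:err}
\E\max_x\mathcal E_i^{(\ell)}(x)^2\le C(\log m)\log^7(2n_\ell N)\,n_\ell^{-\theta}\le C\eps_m.
\end{equation}

We show by induction on $\ell\le L-1$ that
\begin{equation}\label{eq:ind}
\E\max_x\sum_j\alpha_j\Delta_j^{(\ell)}(x)^2\le C\eps_m,
\end{equation}
both for $\alpha_j=1/n_\ell$ and for $\alpha_j=(W_{ij}^{(\ell)})^2$ with any fixed $i$. The case $\ell=1$ is trivial. For $\ell\ge2$, \eqref{eq:rec} gives
\[
\E\big[\Delta_j^{(\ell)}(x)^2\mid\cF_{\ell-1}\big]\le\frac C{n_{\ell-1}}\sum_k\Delta_k^{(\ell-1)}(x)^2+2\,\E\big[\max_y\mathcal E_j^{(\ell-1)}(y)^2\mid\cF_{\ell-1}\big].
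\]
Since $\E\alpha_j\le C/n_\ell$, the induction hypothesis and \eqref{eq:err} show that
\[
\E\max_x\sum_j\E\big[\alpha_j\Delta_j^{(\ell)}(x)^2\mid\cF_{\ell-1}\big]\le C\eps_m.
\]
The $\alpha_j$ are independent of $\cF_\ell$, so Lemma~\ref{lem:mod} and \eqref{eq:mom} give
\[
\E\max_{j,x}\alpha_j\Delta_j^{(\ell)}(x)^2\le\Big(\sum_j\E\alpha_j^{q/2}\;\E\max_x|\Delta_j^{(\ell)}(x)|^q\Big)^{2/q}\le Cn_\ell^{2/q-1}\le Cm^{-\theta}.
\]
Given $\cF_{\ell-1}$, the pairs $(\alpha_j,\Delta_j^{(\ell)})$ are independent. Lemma~\ref{lem:max}(b), applied conditionally, therefore proves \eqref{eq:ind}.

At the last layer, apply Lemma~\ref{lem:max}(a) to the sum in \eqref{eq:rec}, conditionally on $\cF_{L-1}$. With \eqref{eq:ind} and \eqref{eq:err}, this gives $\E\max_{x\in X}\Delta_i^{(L)}(x)^2\le C\eps_m\log m$. Extend $F^{(L)}$ and $G^{(L)}$ to $\cM$ by sampling each from its conditional law given its restriction to $X$. By Lemma~\ref{lem:mod} with $\delta=1/m$,
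\[
\E\|F^{(L)}-G^{(L)}\|_\infty^2\le\sum_{i=1}^{n_L}\E\|F_i^{(L)}-G_i^{(L)}\|_\infty^2\le Cn_L\big(\eps_m\log m+m^{-1}\big).\qedhere
\]
\end{proof}

\subsection{Lipschitz activations: Proof of Theorem~\ref{thm:main}}

Take $\theta=2\rho$ and $\Gamma$ trivial. If $2^k<N$, move each point of a $2^{-k/n}$-net of $\cM$ to a nearest point of $X$, and call the resulting set $X_k$. If $2^k\ge N$, put $X_k=X$. Then $|X_k|\le A2^k$, and each $x\in X$ has a nearest point $\pi_kx\in X_k$ with $|x-\pi_kx|\le2\cdot2^{-k/n}$. Set
\begin{gather*}
V_k=\mathrm{span}\{h(y):y\in X_0\cup\dots\cup X_k\},\qquad f_k(x)=h(\pi_kx),\\
\Lambda=\max_{x\in X}|h(x)|+\max_{x\in X,\ 2^k<N}2^{k/n}|h(x)-h(\pi_kx)|.
\end{gather*}
Since $\theta\le2/n$, Assumption~\ref{ass} holds with $\dim V_k\le2A2^k$.

For $\ell=1$ we have $\Lambda\le C(1+|W^{(0)}_{1\cdot}|+|b_1^{(0)}|)$, which is bounded in $L^q$. For $\ell\ge2$, \eqref{eq:ginc} shows that $\Lambda\le C(1+\Xi)$, where $\Xi$ is the largest absolute value among at most $CN\log(2N)$ centered Gaussian variables of bounded variance. Hence $\|\Lambda\|_q^2\le C(q+\log N)$. Proposition~\ref{prop:layers} completes the proof.\qed

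\subsection{Improved bounds: Proof of Theorem~\ref{thm:improved}}

(a) The recursion \eqref{eq:cov} defines $G^{(\ell)}$ on the whole closed unit ball. We claim that $\|G_1^{(\ell)}\|_{C^s}$ has all moments, for every integer $s$. This is clear for $\ell=1$. If it holds for $\ell$, the chain rule gives the same for $h=\sigma(G_1^{(\ell)})$. An expected squared Sobolev norm depends only on the second-moment kernel of the field. So by \eqref{eq:cov}, $G_1^{(\ell+1)}$ lies almost surely in every Sobolev space. Sobolev embedding and Fernique's theorem prove the claim for $\ell+1$.

Fix an integer $s\ge n/2$, and take $X_k$ and $\pi_k$ as above. Let $V_k$ be spanned by the partial derivatives of $h$ of order less than $s$ at the points of $X_0\cup\dots\cup X_k$. Let $f_k(x)$ be the value at $x$ of the Taylor polynomial of degree $s-1$ at $\pi_kx$. Then $\dim V_k\le C2^k$ and $|h(x)-f_k(x)|\le2^{-ks/n}\Lambda$, with $\Lambda=C\|h\|_{C^s}$. Proposition~\ref{prop:layers} applies with $\theta=1-2/q$.

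\medskip
(b) Let $\mu$ be the uniform probability measure on $\cS^n$, and write $\|\cdot\|$ for the norm of $L^2(\mu)$. Put $\|f\|_{H^s}^2=\sum_{j\ge0}(1+j)^{2s}\|f_j\|^2$, where $f_j$ is the component of $f$ in the spherical harmonics of degree $j$. For $0\le s<3/2$, the map $f\mapsto|f|$ satisfies $\big\||f|\big\|_{H^s(\R^n)}\le C\|f\|_{H^s(\R^n)}$ \citep{BM,Oswald}. This transfers to the sphere by a nonnegative partition of unity $(\chi_i)$, because $\chi_i|f|=|\chi_if|$. Hence
\begin{equation}\label{eq:nem}
\|\sigma\circ f\|_{H^s}\le C(1+\|f\|_{H^s}).
\end{equation}
By \eqref{eq:cov}, $\E\|G_1^{(\ell+1)}\|_{H^s}^2=c_w^{(\ell)}\E\|\sigma(G_1^{(\ell)})\|_{H^s}^2+c_b^{(\ell)}$. So \eqref{eq:nem}, induction and Fernique's theorem show that
\begin{equation}\label{eq:Hs}
\|G_1^{(\ell)}\|_{H^s}\ \text{ and }\ \|\sigma(G_1^{(\ell)})\|_{H^s}\ \text{ have all moments, for }1\le\ell\le L.
\end{equation}

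Let $\Omega=\mathrm C(\cS^n;\R)$ carry the law of $G_1^{(\ell)}$. Since $W^{(0)}$ is Gaussian, this law is preserved by the rotation group, which we take as $\Gamma$. Let $V_k$ consist of the variables $\int hY\,d\mu$, where $Y$ is a polynomial of degree less than $2^{k/n}$. These spaces are preserved by $\Gamma$, and $\dim V_k\le C2^k$. Let $f_k$ be the $L^2(\mu)$ projection of $h$ onto these polynomials, and put $\Lambda=\|h\|_\infty+\|h\|_{H^s}$. For an invariant event $E$, the left side of \eqref{eq:approx} does not depend on $x\in\cS^n$. Averaging over $x$ shows that it equals
\[
\E\big[\|h-f_k\|^2\one_E\big]\le2^{-2sk/n}\,\E[\Lambda^2\one_E].
\]
By Lemma~\ref{lem:mod} and \eqref{eq:Hs}, $\|\Lambda\|_q\le C$. Proposition~\ref{prop:layers} applies with $\theta=\min\{2s/n,1-2/q\}$.\qed

\medskip
To justify Remark~\ref{rem:subexp}, note that $\theta$ is bounded away from zero for $q\ge3$. The parameters $q$ and $B$ then enter the constants only through \eqref{eq:mom}, Theorem~\ref{thm:master}, Lemma~\ref{lem:max}(a), and moments of order $O(q)$ of Gaussian norms and of first-layer weights. For sub-exponential weights, each of these contributes a factor polynomial in $q$.

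\section{Proofs of the lower bounds}\label{sec:lower}

We work in the setting of Theorem~\ref{thm:lower}, with $\mu$ and $\|\cdot\|$ as above. It suffices to consider the first output coordinate. Throughout, $g_1,g_2,\dots$ are standard Gaussian variables independent of each other and of everything else. All our activations have the form
\[
\sigma(t)=at+\psi(t),\qquad a\ne0,\quad\psi\text{ even}.
\]

Let $r$ be the first row of a product of consecutive matrices among $W^{(1)},\dots,W^{(L-1)}$, with $r=(1,0,\dots,0)$ for the empty product. Then $|r|$ is a product of independent variables $(c_w^{(k)}/n_k)^{1/2}\chi_{n_k}$, so
\begin{equation}\label{eq:row}
\E|r|\ge c,\qquad\E|r|^4\le C.
\end{equation}

\subsection{Reduction to one hidden layer}

\begin{lemma}\label{lem:convex}
Suppose that $W^{(0)}$ is symmetric in law, and let $1\le\ell\le L-1$. There is a number $\kappa$, bounded above and below by positive constants depending only on $a$, $L$ and the $c_w^{(k)}$, such that every convex Lipschitz function $\zeta$ on $\mathrm C(\cS^n;\R)$ satisfies
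\[
\E\zeta(F_1^{(L)})\ge\E\zeta\Big(\frac\kappa{\sqrt{n_\ell}}\sum_{j=1}^{n_\ell}g_j\,\psi(F_j^{(\ell)})\Big).
\]
\end{lemma}

\begin{proof}
Write $Z\succeq Z'$ if $\E\zeta(Z)\ge\E\zeta(Z')$ for all such $\zeta$. This relation is transitive and is preserved by scalar multiplication. Let $U_k$ be the first row of $W^{(L-1)}\cdots W^{(k)}$. Jensen's inequality, applied to the last bias, gives $F_1^{(L)}\succeq U_{L-1}\sigma(F^{(L-1)})$. Now
\[
U_k\sigma(F^{(k)})=aU_kF^{(k)}+U_k\psi(F^{(k)}),
\]
where $U_k$ and $F^{(k)}$ are independent and both are symmetric in law. Changing the signs of both fixes the first term and negates the second. Changing the sign of $F^{(k)}$ alone does the opposite. By convexity,
\[
U_k\sigma(F^{(k)})\succeq aU_kF^{(k)}\qquad\text{and}\qquad U_k\sigma(F^{(k)})\succeq U_k\psi(F^{(k)}).
\]
For $k\ge2$, Jensen's inequality applied to $b^{(k-1)}$ gives $U_kF^{(k)}\succeq U_{k-1}\sigma(F^{(k-1)})$. Iterating, we find $F_1^{(L)}\succeq a^{L-1-\ell}U_\ell\psi(F^{(\ell)})$.

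Finally, $U_\ell$ has the law of $|U_{\ell+1}|(c_w^{(\ell)}/n_\ell)^{1/2}(g_j)_j$, where $|U_L|=1$. Jensen's inequality lets us replace $|U_{\ell+1}|$ by its mean, and \eqref{eq:row} gives the bounds on $\kappa$.
\end{proof}

The next lemma builds a test function that measures the correlation of a field with networks of $m$ neurons. Projections are orthogonal projections in $L^2(\mu)$, and the corank of a projection is the dimension of its kernel.

\begin{lemma}\label{lem:dict}
Let $\psi$ be $2$-Lipschitz, let $G$ be a centered Gaussian field, and let $Q_0$ be a projection with $\E\|Q_0G\|^2\le\tau$. For integers $D\ge1$ and $m\ge2$, there are a projection $Q\le Q_0$, of corank at most $D+\operatorname{corank}Q_0$, and a seminorm $\zeta\le\|\cdot\|$, such that
\begin{equation}\label{eq:dictG}
\E\zeta(G)\le C\sqrt{\tau m(\log m)/D},
\end{equation}
and such that, for all identically distributed random affine functions $A_1,\dots,A_m$,
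\begin{equation}\label{eq:dictF}
\E\zeta\Big(\frac1{\sqrt m}\sum_{j=1}^mg_j\psi(A_j)\Big)\ge c\,\E\|Q\psi(A_1)\|-Cm^{-3}\big(1+\E\|A_1\|_\infty^4\big)^{1/2}.
\end{equation}
The constants depend only on $n$.
\end{lemma}

\begin{proof}
Obtain $Q$ by removing from the range of $Q_0$ the top $D$ eigenfunctions of the covariance operator of $Q_0G$. Then the covariance operator of $QG$ has norm at most $\tau/D$. Let $\mathcal A\ni0$ be an $m^{-3}$-net, in the $\sup$-norm, of the affine functions of norm at most $m^3$, with $\log|\mathcal A|\le C\log m$. Define $\zeta(f)$ as the maximum, over $(A_1',\dots,A_m')\in\mathcal A^m$, of the norm of the projection of $f$ onto $\mathrm{span}\{Q\psi(A_j'):j\le m\}$.

For $f=G$, each of these norms has mean at most $(\tau m/D)^{1/2}$. By Gaussian concentration, each is sub-Gaussian around its mean with variance proxy $\tau/D$. There are $|\mathcal A|^m$ of them, which proves \eqref{eq:dictG}.

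Let $S$ be the sum in \eqref{eq:dictF}. Form $S'$ by rounding each $A_j$ to a nearest element of $\mathcal A$, or to $0$ if $\|A_j\|_\infty>m^3$. Then $\zeta(S')=\|QS'\|$ and $\E\|S-S'\|^2\le Cm^{-6}(1+\E\|A_1\|_\infty^4)$. Also $\zeta(S)\ge\|QS\|-2\|S-S'\|$. The first and second moments of the norm of a Gaussian vector are comparable. Conditioning on the $A_j$, we get
\[
\E\|QS\|\ge c\,\E\Big(\frac1m\sum_j\|Q\psi(A_j)\|^2\Big)^{1/2}\ge c\,\E\|Q\psi(A_1)\|.\qedhere
\]
\end{proof}

We also use the following elementary bound. If $\mathsf T$ is a positive semidefinite integral operator with continuous kernel, then Schur's test gives
\begin{equation}\label{eq:schur}
\operatorname{tr}(Q\mathsf TQ)\ge\int\mathsf T(x,x)\,d\mu(x)-\operatorname{corank}(Q)\,\sup_x\int|\mathsf T(x,y)|\,d\mu(y).
\end{equation}

\subsection{The dimension: Proof of Theorem~\ref{thm:lower}(i)}

Choose $\ell$ with $n_\ell=m$. Take $a=1$ and $\psi(t)=\gamma K^{-1}\cos(Kt)$, where $\gamma\in(0,1]$ and $K\ge1$ will be chosen below. The constants do not depend on $\gamma$ or $K$. Let $A^{(k)}$ be the network with the same weights and biases and the identity activation. Its coordinates are affine, and $\E\|A_1^{(\ell)}\|_\infty^4\le C$ by \eqref{eq:row}.

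Let $Q_0$ be the projection whose kernel is the space of affine functions, which has dimension $n+2$. Since $|\psi|\le\gamma/K$, the recursions for $F^{(k)}-A^{(k)}$ and for the covariance \eqref{eq:cov} give, by induction,
\begin{equation}\label{eq:pert}
\E\|F_j^{(k)}-A_j^{(k)}\|^2\le C\gamma^2/K^2,\qquad\E\|Q_0G_1^{(k)}\|^2\le C\gamma^2/K^2.
\end{equation}
Apply Lemma~\ref{lem:dict} to $G_1^{(L)}$, with $\tau=C\gamma^2/K^2$ and with $D$ to be chosen.

Condition on $W^{(1)},\dots,W^{(\ell-1)}$. Then $A_1^{(\ell)}(x)=\langle\alpha,x\rangle+b$, where $\alpha\sim\mathcal N(0,R^2I)$ and $b$ is an independent centered Gaussian variable. Here $R$ is a constant multiple of a norm $|r|$ as in \eqref{eq:row}. By the Paley--Zygmund inequality, $\P(R\ge c)\ge c$. The conditional second-moment kernel of $\cos(KA_1^{(\ell)})$ satisfies
\[
\tfrac12e^{-K^2R^2|x-y|^2/2}\le\mathsf T(x,y)\le\tfrac12e^{-K^2R^2|x-y|^2/2}+\tfrac12e^{-K^2R^2|x+y|^2/2}.
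\]
Its trace is at least $1/2$, and its row integrals are at most $C(KR)^{-n}$. Take $K=(C_1D)^{1/n}$ with $C_1$ large. Since $\|Q\cos(KA_1^{(\ell)})\|\le1$, \eqref{eq:schur} gives
\[
\E\|Q\cos(KA_1^{(\ell)})\|\ge\E\|Q\cos(KA_1^{(\ell)})\|^2\ge c.
\]

The function $\psi$ is $\gamma$-Lipschitz. So by \eqref{eq:pert}, replacing $F_j^{(\ell)}$ by $A_j^{(\ell)}$ in Lemma~\ref{lem:convex} changes the right side by at most $C\gamma^2/K$. Combining this with \eqref{eq:dictG} and \eqref{eq:dictF}, we obtain
\[
\dW(F^{(L)},G^{(L)})\ge\frac\gamma K\Big(c-C\gamma-C\sqrt{\frac{m\log m}D}\Big)-Cm^{-3}.
\]
Choose $\gamma$ to be a small constant, and $D=\lceil C_2m\log m\rceil$ with $C_2$ large. The right side is then at least $c(m\log m)^{-1/n}$ for large $m$.\qed

\subsection{The moments: Proof of Theorem~\ref{thm:lower}(ii)}

Put $T=m^{1/q}$, $a=1$ and $\psi(t)=(|t|-T)_+$. Fix $\delta\in(0,1)$, on which the constants below do not depend. Let the entries of $W^{(0)}$ be symmetric, with absolute value $3T$ with probability $\delta/m$, and absolute value $w_0$ otherwise. Choose $w_0$ to give the variance $c_w^{(0)}/n_0$. Since $T^2/m\to0$, this is possible for large $m$, with $w_0\le C$. As $T^q=m$, \eqref{eq:mom} holds with a bounded $B$.

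With $\mathbf e_1,\mathbf e_2$ the first two basis vectors, consider the functional
\[
\Phi(f)=f(\mathbf e_1)+f(-\mathbf e_1)-f(\mathbf e_2)-f(-\mathbf e_2),
\]
which vanishes on affine functions. By \eqref{eq:cov},
\[
\E\Phi(G_1^{(k+1)})^2\le C\,\E\Phi(G_1^{(k)})^2+C\,\E\Phi\big(\psi(G_1^{(k)})\big)^2.
\]
The last expectation is at most $C(\delta T^2/m+e^{-cT^2})$ for $k=1$, and at most $Ce^{-cT^2}$ for $k\ge2$, by \eqref{eq:ginc}. Hence, for large $m$, the centered Gaussian variable $\Phi(G_1^{(L)})$ has variance at most $C\delta T^2/m$.

On the other hand, suppose that $|W_{j1}^{(0)}|=3T$, $|W_{j2}^{(0)}|=w_0\le T/2$ and $|b_j^{(0)}|\le T/2$. Then $\Phi(\psi(F_j^{(1)}))=4T$. For large $m$, this happens for some $j\le m$ with probability at least $\delta/4$.

Take $\kappa$ from Lemma~\ref{lem:convex} with $\ell=1$, and let $\zeta(f)=\frac14(|\Phi(f)|-\kappa T/\sqrt m)_+$. This function is convex and $1$-Lipschitz. Conditioning on $F^{(1)}$ in that lemma gives
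\[
\E\zeta(F_1^{(L)})\ge\frac{\delta\kappa T}{16\sqrt m}\,\E(4|g_1|-1)_+\ge c\,\delta\,\frac T{\sqrt m},
\]
while the variance bound gives $\E\zeta(G_1^{(L)})\le Ce^{-c/\delta}\,T/\sqrt m$. Choose $\delta$ small.\qed

\subsection{Fixed activations: Proof of Theorem~\ref{thm:lower}(iii)}

Fix a small $\eta>0$. For ReLU, take $a=1/2$, $\psi(t)=|t|/2$ and $s=3/2-\eta$. For the second activation, take $a=1$ and $s=1$. In both cases $\psi$ is $2$-Lipschitz, $s\ge s_*-\eta$, and \eqref{eq:nem} holds; for $s=1$ it is the chain rule. Hence \eqref{eq:Hs} holds as well.

Put $h=\psi(F_1^{(1)})$. The variance $v$ of $F_1^{(1)}(x)$ does not depend on $x$. The correlation of $F_1^{(1)}(x)$ and $F_1^{(1)}(y)$ is $u=\alpha\langle x,y\rangle+1-\alpha$, for a constant $\alpha\in(0,1]$. By Mehler's formula, $\E[h(x)h(y)]=\sum_ja_ju^j$, where the $a_j$ are the squared Hermite coefficients of $\psi(\sqrt v\,\cdot)$. We claim that
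\begin{equation}\label{eq:herm}
\sum_{j\ge J}a_j\ge cJ^{-s_*-\eta},\qquad J\ge1.
\end{equation}

For ReLU, the series equals $\frac v{2\pi}(\sqrt{1-u^2}+u\arcsin u)$. Its second derivative is $\frac v{2\pi}(1-u^2)^{-1/2}$, so $a_j\ge cj^{-5/2}$ for even $j\ge2$, which gives \eqref{eq:herm}. For the second activation, the normalized Hermite coefficient of $\cos(\omega\,\cdot)$ of even order $j$ is $(-1)^{j/2}e^{-\omega^2/2}\omega^j/\sqrt{j!}$. Its sign does not depend on $\omega>0$. Therefore $a_j\ge k^{-4}4^{-k}\P(\mathrm{Poisson}(v4^k)=j)$ for every $k$ and every even $j$. Choosing $k$ with $2J\le v4^k<8J$ gives \eqref{eq:herm} for large $J$, and hence for all $J$.

Expanding $u^j$ binomially, we get $\E[h(x)h(y)]=\sum_i\tilde a_i\langle x,y\rangle^i$, where
\[
\tilde a_i=\sum_ja_j\,\P(\mathrm{Bin}(j,\alpha)=i).
\]
By Chebyshev's inequality, $\P(\mathrm{Bin}(j,\alpha)\ge I)\ge1/2$ for $j\ge CI$. So \eqref{eq:herm} also holds for the $\tilde a_i$.

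Let $K$ be a large integer, and let $Q_0$ be the projection whose kernel consists of the polynomials of degree less than $K$. Apply Lemma~\ref{lem:dict} to $G_1^{(L)}$ with $D=K^n$. By \eqref{eq:Hs}, we may take $\tau=CK^{-2s}$, and $Q$ has corank at most $CK^n$.

Each kernel $\langle x,y\rangle^i$ is positive semidefinite, has trace $1$, and has absolute row integrals at most $Ci^{-n/2}$. By \eqref{eq:schur}, its compression by $Q$ has trace at least $1/2$ once $i\ge CK^2$. Thus $\E\|Qh\|^2\ge cK^{-2s_*-2\eta}$. Also $\|Qh\|\le K^{-s}\|h\|_{H^s}$, so $\E\|Qh\|^4\le CK^{-4s}$. H\"older's inequality gives
\[
\E\|Qh\|\ge\frac{(\E\|Qh\|^2)^{3/2}}{(\E\|Qh\|^4)^{1/2}}\ge cK^{-s_*-5\eta}.
\]
Lemma~\ref{lem:convex} with $\ell=1$, together with \eqref{eq:dictG} and \eqref{eq:dictF}, now yields
\[
\dW(F^{(L)},G^{(L)})\ge cK^{-s_*-5\eta}-C\Big(\frac{m\log m}{K^n}\Big)^{1/2}K^{-s_*+\eta}-Cm^{-3}.
\]
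Take $K=\lceil m^{(1+\eps')/n}\rceil$ with $\eps'>0$ small, and choose $\eta$ so that $6\eta(1+\eps')<\eps'/2$. The first term then dominates for large $m$. It is at least $cm^{-s_*/n-\eps}$ if $\eps'$ is small enough.\qed

\end{document}
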